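\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb,enumitem,booktabs}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Height}{\mathsf{Height}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

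\title{The height of the infection tree throughout the supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic law of the height of the infection tree of the Markovian SIR epidemic among $n$ individuals, for every sequence of reproduction numbers $\lambda=\lambda(n)\in(1,\infty]$ with $(\lambda-1)^3n\to\infty$. For fixed $\lambda$, Kammerer, Kortchemski and S\'enizergues obtained the first order and discovered a phase transition at $\lambda_c\simeq1.8038$. We show that this transition takes place in a window of width $(\log n)^{-1/2}$, and we compute the crossover function that links three different $\log\log n$ corrections. When $\lambda=1+\varepsilon$ tends to $1$, the fluctuations have order $1/\varepsilon$ and converge to a sum of two independent Gumbel variables. The proofs rest on a thinned birth and death process and on Feynman--Kac estimates that are uniform in $\lambda$.
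\end{abstract}

\tableofcontents

\section{Introduction}

The SIR model is the basic stochastic description of an epidemic that confers immunity. We consider it on the complete graph, with one infectious and $n$ susceptible individuals at time zero. An infectious individual recovers at rate $1$, and until then infects each susceptible individual at rate $\lambda/n$. Joining every infected individual to its infector produces the \emph{infection tree} $\T^n$, whose height is the length of the longest chain of transmission. We allow $\lambda=\infty$, meaning that nobody recovers; then $\T^n$ is a random recursive tree.

Bellin, Blanc-Renaudie, Kammerer and Kortchemski \cite{BBKK} began the study of $\T^n$ and showed that its height is asymptotic to $e\log n$ when $\lambda\to\infty$. Kammerer, Kortchemski and S\'enizergues \cite[Theorem~1.1]{KKS} treated the case where $\lambda$ has a limit in $(1,\infty)$: if the outbreak is large, then $\Height(\T^n)/\log n$ converges to an explicit constant $\kappa$, which has a phase transition at $\lambda_c\simeq1.8038$. A lower bound for general trees with freezing is given in \cite{BBCKK}. For $\lambda=\infty$ the height is $e\log n-\frac32\log\log n+O_\P(1)$ by \cite{AF}; see \cite{Cor,PS} for related trees.

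Our aim is a single limit theorem that locates the height down to its fluctuations, however $\lambda=\lambda(n)$ depends on $n$. Set
\[
d=1/\lambda,\qquad p=1-d,\qquad \Lambda=p^3n,\qquad r=\log\Lambda,\qquad \psi(a)=e^a-d .
\]
Let $m\in[0,1)$ solve $me^{-m}=\lambda e^{-\lambda}$, with $m=0$ if $\lambda=\infty$, and let $z\in(0,1]$ solve $e^z(1-z)=d$. Thus $z$ is the minimizer of $\psi(a)/a$ on $(0,\infty)$. Put
\[
\theta=\log(1/m),\qquad \chi=\min(\theta,z),\qquad \kappa=\kappa(\lambda)=\frac{\psi(\chi)}{p\chi}.
\]
This is the constant of \cite{KKS}. By \cite[Proposition~3.1]{KKS}, $\theta-z$ has the sign of $\lambda-\lambda_c$. Its derivative at $\lambda_c$ is $\frac{p}{1-m}-\frac{m}{\lambda(\lambda-m)}$, which is positive because $(\lambda_c-1)(\lambda_c-m)>\frac14\ge m(1-m)$. We measure the distance to $\lambda_c$ by
\[
\sigma=c_*\Big(1-\frac{\lambda_c}{\lambda}\Big),\qquad \xi=\sigma\sqrt r,\qquad\text{where}\quad c_*=\lambda_c\sqrt{\kappa(\lambda_c)}\,(\theta-z)'(\lambda_c)\simeq2.56 .
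\]
The crossover function is
\[
\Omega(x)=\sqrt{2/\pi}\;e^{-\min(x,0)^2/2}M(x),\qquad\text{where}\quad M(x)=\int_0^\infty ye^{-xy-y^2/2}\dd y .
\]
It satisfies $\Omega(x)\sim2|x|$ as $x\to-\infty$ and $\Omega(x)\sim\sqrt{2/\pi}\,x^{-2}$ as $x\to+\infty$. Finally, let
\[
h_n=\kappa(\lambda)\log\Lambda+\frac{\log\omega_n}{\chi},\qquad \omega_n=\frac{\Omega(\xi)}{\sqrt r},
\]
and let $\cM_n$ be the event of a \emph{major outbreak}, namely that $\T^n$ has at least $pn/2$ vertices.

\begin{theorem}\label{thm:main}
For each $\lambda_*\in[1,\infty]$ there is a random variable $Y_{\lambda_*}$ with values in $(0,\infty)$ such that the following holds. If $\lambda=\lambda(n)\in(1,\infty]$ tends to $\lambda_*$ and $\Lambda\to\infty$, then $\P(\cM_n)\sim p$ and
\[
\sup_{h\in\Z}\Big|\P\big(\Height(\T^n)<h\,\big|\,\cM_n\big)-\E\exp\big(-Y_{\lambda_*}e^{-\chi(h-h_n)}\big)\Big|\ \mathop{\longrightarrow}_{n\to\infty}\ 0 .
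\]
\end{theorem}

The variables $Y_{\lambda_*}$ are given in \eqref{eq:Y} in terms of martingale limits. Nothing is assumed about the speed at which $\lambda$ approaches $\lambda_*$, so by compactness the theorem covers every sequence with $\Lambda\to\infty$. Here are its two main consequences.

\begin{corollary}\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold conditionally on $\cM_n$.
\begin{enumerate}
\item If $\lambda=1+\varepsilon$ with $\varepsilon\to0$, then, for independent standard Gumbel variables $G$ and $G'$,
\[
\varepsilon\big(\Height(\T^n)-\kappa(\lambda)\log(\varepsilon^3n)\big)\ \mathop{\longrightarrow}^{(d)}_{n\to\infty}\ \log4+G+G' .
\]
In particular $\Height(\T^n)\sim(2/\varepsilon)\log(\varepsilon^3n)$ in probability.
\item If $\lambda_*>1$, then $\Height(\T^n)=\kappa(\lambda)\log n-\ell_n/\chi+O_\P(1)$, where
\[
\ell_n=\begin{cases}\log\min\big((\lambda_c-\lambda)^{-1},\sqrt{\log n}\big)&\text{if }\lambda\le\lambda_c,\\[2pt]
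\frac12\log\log n+2\log\big(1+\min(\lambda-\lambda_c,1)\sqrt{\log n}\big)&\text{if }\lambda\ge\lambda_c.\end{cases}
\]
\end{enumerate}
\end{corollary}

For fixed $\lambda$, the coefficient of $\log\log n$ in $\ell_n$ is $0$, $\frac12$ or $\frac32$ according as $\lambda<\lambda_c$, $\lambda=\lambda_c$ or $\lambda>\lambda_c$. The intermediate values are all attained: for $0<\beta\le\frac12$, the coefficient is $\beta$ at $\lambda=\lambda_c-(\log n)^{-\beta}$ and $\frac32-2\beta$ at $\lambda=\lambda_c+(\log n)^{-\beta}$.

The hypothesis $\Lambda\to\infty$ cannot be weakened. If $\varepsilon^3n$ stays bounded, the left-hand side in (i) is bounded from below, whereas $G+G'$ is not. This is the critical window, where minor and major outbreaks are no longer separated \cite{ML,JLWH}; we do not treat it. The range of Theorem~\ref{thm:main} is the one in which Riordan and Wormald \cite{RW} determined the diameter of the supercritical Erd\H os--R\'enyi graph. Two Gumbel variables also appear in Barbour's limit theorem for the duration of the epidemic at fixed $\lambda$ \cite{Bar}.

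Let us explain the shape of the result.
\begin{enumerate}
\item The epidemic is close to a branching process whose birth rate falls, around a random time $\tau$, from its initial value to a subcritical one.
\item The probability that an individual has descendants $k$ generations later solves a lattice Fisher--KPP equation backwards in time. As observed in \cite{KKS}, the late outgrowths are subcritical with mean $m$. They provide initial data with tail $e^{-\theta k}$, while the critical exponent of the equation is $z$.
\item After an exponential tilt, the nonlinearity acts as an absorbing barrier for a Poisson process. The function $M$ comes from integrating $e^{-(\theta-z)y}$ against the killed heat kernel.
\end{enumerate}

Several ideas are borrowed. The three corrections for fixed initial data and the use of the Feynman--Kac formula are due to Bramson \cite{Bra}. Comparison with a linear Dirichlet problem is the method of \cite{HNRR,NRR}, brought to the lattice in \cite{BFRZ}. Random shifts by derivative martingales go back to \cite{LS}, and we truncate these martingales as in \cite{BK,Aid,AS}. For a fixed branching random walk, the near-critical additive martingale is studied in \cite{Mad,Pai}, and the function $M$ already appears in Pain's critical window \cite{Pai}. Interpolating corrections for two-speed branching Brownian motion are found in \cite{BH}. These results concern a fixed branching mechanism. Ours changes with $n$ and degenerates as $\lambda\to1$, so we prove the required estimates directly.

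\paragraph{Outline.} Section~\ref{sec:tree} constructs $\T^n$ by thinning. Section~\ref{sec:height} proves Theorem~\ref{thm:main} from two propositions, one on tail probabilities and one on martingales, which are established in Sections~\ref{sec:tails} and~\ref{sec:mart}. Section~\ref{sec:ballot} contains two ballot estimates.

\section{The infection tree is a thinned birth and death tree}\label{sec:tree}

The constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ do not depend on $n$ or $\lambda$. When $\lambda$ is assumed bounded, they may depend on the bound. We abbreviate ``with probability tending to one'' to w.h.p. Table~\ref{tab} lists the main symbols introduced below.

\begin{table}[htbp]\centering
\caption{Main notation.}\label{tab}
\begin{tabular}{ll}\toprule
$\cA_t$, $Z_t$, $|w|$ & living individuals of the free process, their number, generation of $w$\\
$W_t(a)$, $\cE_t$, $D_t$ & martingales of the free process\\
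$F$, $\alpha$, $s$, $\varphi$, $c_0$ & quantities attached to the fluid limit\\
$T$, $\tau$ & time at which we condition, time around which the epidemic peaks\\
$u$, $V$, $U$ & tail of the height of a subtree, and its two normalizations\\
$\delta$ & $\min(\theta,2)-z$\\ \bottomrule
\end{tabular}
\end{table}

\subsection{The free process}

We rescale time so that the infection rate per pair is $1/n$ and the recovery rate is $d$. The \emph{free process} starts from one individual, and each individual gives birth at rate $1$ and dies at rate $d$. Let $(\cF_t)$ be its filtration, $\cA_t$ the set of individuals alive at time $t$, and $Z_t=\#\cA_t$. We use the following classical facts. The process survives with probability $p$. We have $\P(Z_t>0)=p/(1-de^{-pt})$, and on this event $Z_t$ is geometric. The martingale $\cE_t=pe^{-pt}Z_t$ is bounded in $L^2$, and given survival its limit $\cE$ is exponential with mean $1$. The genealogy is a Bienaym\'e tree with geometric offspring of mean $\lambda$. For geometric offspring of mean $x\ne1$, the height is at least $k$ with probability
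\begin{equation}\label{eq:geo}
x^k(1-x)/(1-x^{k+1}).
\end{equation}

For $w\in\cA_t$ and $t'\le t$, let $|w|_{t'}$ be the generation of the last ancestor of $w$ (possibly $w$) born by time $t'$. The expected number of individuals in $\cA_t$ whose ancestral births occur at times $t_1<\dots<t_j$ is $e^{-dt}\dd t_1\cdots\mathrm dt_j$. This gives the many-to-one formula
\begin{equation}\label{eq:m21}
\E\sum_{w\in\cA_t}e^{a|w|-\psi(a)t}\,H\big((|w|_{t'})_{t'\le t}\big)=\E\,H\big((N_{t'})_{t'\le t}\big),
\end{equation}
where $N$ is a Poisson process of rate $e^a$. In particular $W_t(a)=\sum_{w\in\cA_t}e^{a|w|-\psi(a)t}$ is a martingale with mean $1$.

\subsection{Thinning}

Give each birth an independent mark, uniform on $[0,1]$; the marks are not included in $\cF_t$. For $f:[0,\infty)\to[0,1]$, keep a birth at time $t$ if the parent is kept and the mark is at most $f(t)$. Let $\T[f]$ be the tree of kept individuals. It increases with $f$.

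Now proceed chronologically with $f(t)=S(t-)/n$, where $n-S(t)$ is the number of births kept up to time $t$. Each kept individual then has a kept child at rate $S/n$, so the resulting tree is $\T^n$. We write $I(t)$ for the number of its individuals alive at time $t$.

\section{Height of the infection tree}\label{sec:height}

From now on $\lambda\to\lambda_*$ and $\Lambda\to\infty$.

\subsection{Fluid limit}

Let $F(a)=1-e^{-a}-da$. Its positive zero is $a_\infty=\lambda-m$, which is infinite if $\lambda=\infty$. Let $\alpha$ be the solution on $\R$ of $\alpha'=F(\alpha)$ with $\alpha(t)\sim pe^{pt}$ as $t\to-\infty$. The function $s=e^{-\alpha}$ decreases from $1$ to $s_\infty=e^{-a_\infty}=md$. For $\lambda<\infty$, set
\[
\varphi(t)=\exp\Big(\frac1m\int_t^\infty(s-s_\infty)\Big),\qquad
\Gamma=\varphi(0)\exp\Big(-\frac1m\int_{-\infty}^0(1-s)\Big),\qquad c_0=(1-m)\Gamma .
\]

\begin{lemma}\label{lem:ode}
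The following assertions hold.
\begin{enumerate}
\item We have $a_\infty\wedge1\asymp p$, and $F(a)\asymp p(a\wedge1)(1-a/a_\infty)$ for $a>0$, the two sides having the same sign.
\item For all $t$, $pe^{pt}/(1+e^{pt}/2)\le\alpha(t)\le pe^{pt}$.
\item For $t\ge0$, $\int_t^\infty(s-s_\infty)\le C(1+\alpha(t))s(t)$.
\item If $\lambda$ is bounded, then $\theta\asymp1-m\asymp c_0\asymp p$. Moreover $s(t)-s_\infty\le Cpe^{-cpt}$ for $t\ge0$, and $\varphi(t)e^{\psi(\theta)t}=\Gamma(1+O(e^{pt}))$ for $t\le0$.
\item The constant $\Gamma$ is continuous in $\lambda\in(1,\infty)$. As $\lambda\to1$, we have $\theta\sim1-m\sim p$ and $\Gamma\to4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H(a)=(1-e^{-a})/a$. Then $F(a)/a=H(a)-H(a_\infty)$, $p=1-H(a_\infty)$ and $-H'(a)\asymp(1+a)^{-2}$. Integrating gives (i). It also gives $a_\infty\sim2p$ as $\lambda\to1$, whence $\theta\sim1-m\sim p$. Assertion (ii) follows from $pa-a^2/2\le F(a)\le pa$.

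For bounded $\lambda$ and $t\ge0$, (i) and (ii) give $(a_\infty-\alpha)'\le-cp(a_\infty-\alpha)$. Together with $\psi(\theta)=(1-s_\infty)/m$ and $1-s(t)\le pe^{pt}$, this proves (iv), and also (iii) for $\lambda\le2$. For $\lambda\ge2$, the integral in (iii) equals $\int_{\alpha(t)}^{a_\infty}(e^{-a}-s_\infty)F(a)^{-1}\dd a$. The integrand is at most $C(1+a)e^{-a}$, by (i) and the inequality $\min(1,a_\infty-a)\le(1+a)(1-a/a_\infty)$.

The bounds in (ii) and (iv) allow dominated convergence in the definition of $\Gamma$, which gives continuity. As $p\to0$, $\alpha(t/p)/p$ converges to the solution $A(t)=e^t/(1+e^t/2)$ of $A'=A-A^2/2$. Hence $\log\Gamma\to\int_0^\infty(2-A)-\int_{-\infty}^0A=\log4$.
\end{proof}

Fix $T=T(n)$ with $r^{1/4}\le pT\le r/4$, and let $\P_T=\P(\,\cdot\mid Z_T>0)$. Note that $p\le\P(Z_T>0)\sim p$, and that under $\P_T$ the variable $\cE_T$ converges in law to an exponential variable of mean $1$. Define
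\[
\tau=\frac{r-\log\cE_T}{p},\qquad f(t)=\begin{cases}1&\text{if }t\le T,\\ s(t-\tau)&\text{if }t>T,\end{cases}\qquad \eta=pr^{-40}.
\]

\begin{lemma}\label{lem:fluid}
Under $\P_T$, w.h.p.\ $|S(t)/n-f(t)|\le\eta$ for all $t\ge0$, and in addition $S(r^3)=0$ if $\lambda\ge4r$.
\end{lemma}

\begin{proof}
\emph{Before time $T$.} Under $\P_T$, the expected number of free births by time $T$ is at most $e^{pT}/p^2\le\Lambda^{1/4}/p^2$. So w.h.p.\ $S(T)/n\ge1-p\Lambda^{-1/2}$. On this event, an individual of $\cA_T$ is discarded only if one of its ancestral marks exceeds $1-p\Lambda^{-1/2}$. By \eqref{eq:m21}, the $\P_T$-expected number of individuals with such a mark is at most $\Lambda^{-1/2}Te^{pT}$. Since $Z_T=\cE_Te^{pT}/p$, we get w.h.p.
\[
b_0:=\frac{I(T)}{pn}=\big(1+O(\Lambda^{-1/3})\big)pe^{p(T-\tau)},\qquad b_0\le p\Lambda^{-1/2},\qquad p^2nb_0\ge e^{r^{1/4}/2}.
\]

\emph{After time $T$.} Condition on the past, marks included, and use Sellke's construction \cite{Sel}. With $a(t)=n^{-1}\int_T^tI$, we have
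\[
S(t)=S(T)-Q(a(t)),\qquad I(t)=I(T)+Q(a(t))-\Pi(dn\,a(t)).
\]
Here $Q(a)$ counts how many of $S(T)$ independent standard exponential variables are at most $a$, and $\Pi$ is an independent unit Poisson process. Let $\Delta(a)=|Q(a)-S(T)(1-e^{-a})|+|\Pi(dna)-dna|$. The Doob and Dvoretzky--Kiefer--Wolfowitz inequalities give $\E\sup_{a\le x}\Delta(a)^2\le Cn(x\wedge1)$ for $x\le2a_\infty$, because $da_\infty\le1$ when $d>0$.

Put $\epsilon=r^{-100}$ and $b=b_0+a$. Apply Markov's inequality on the dyadic blocks of $b\in[b_0,1]$ and on the block $b\ge1$. Outside an event of probability $C/(\epsilon^2p^2nb_0)=o(1)$, we obtain $\Delta(a)\le\epsilon pn(b\wedge1)$ whenever $b\le2a_\infty$. Since $F(b)-F(a)=pb_0+O(b_0(b\wedge1))$, the function $b(t)=b_0+a(t)$ satisfies
\begin{equation}\label{eq:b}
b'=I/n=F(b)+O\big(\epsilon p(b\wedge1)\big),\qquad S/n=e^{-b}+O(\epsilon p)
\end{equation}
as long as $b\le2a_\infty$.

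Let $b_1=\min((1-\sqrt\epsilon)a_\infty,3r)$. By Lemma~\ref{lem:ode}(i), $b'=(1+O(\sqrt\epsilon))F(b)$ while $b\le b_1$. So $b$ reaches $b_1$ at a time $t_1$ with $t_1-T\le2\int_{b_0}^{b_1}\mathrm da/F(a)\le Cr^2/p$. On $[T,t_1]$ write $b(t)=\alpha(\gamma(t))$. Then $\gamma'=1+O(\sqrt\epsilon)$, and $\gamma(T)=T-\tau+O(\Lambda^{-1/3}/p)$ by Lemma~\ref{lem:ode}(ii). Thus $\gamma(t)=t-\tau+O(\sqrt\epsilon\,r^2/p)$. As $|s'|\le Cp^2$, we conclude that $S(t)/n=s(t-\tau)+O(pr^{-48})$ on $[T,t_1]$.

Suppose that $b_1<3r$. Then $b$ never reaches $(1+\sqrt\epsilon)a_\infty$, where \eqref{eq:b} would make $I$ negative. So after $t_1$ both $S(t)/n$ and $s(t-\tau)$ equal $s_\infty+O(pr^{-48})$. Suppose instead that $b_1=3r$, which is the case if $\lambda\ge4r$. Then $r\sim\log n$, and w.h.p.\ all the exponential variables are below $2\log n$. Hence $S(t_1)=0$ with $t_1\le r^3$, and $s(t-\tau)=O(r^{-48})$ after $t_1$.
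\end{proof}

\subsection{Replacing the epidemic by a branching process}

Given $\cF_T$, the tree $\T[f]$ has the branching property after time $T$. The next lemma allows us to work with it. Note that $\chi\asymp p$, that $1\le p\kappa\le C$ and that $|\log\omega_n|\le\frac32\log r+C$.

\begin{lemma}\label{lem:replace}
The following assertions hold.
\begin{enumerate}
\item The symmetric difference of $\cM_n$ and $\{Z_T>0\}$ has probability $o(p)$.
\item If $h=h_n+O(1/\chi)$ is an integer, then under $\P_T$, w.h.p.\ $\Height(\T^n)\ge h$ if and only if $\Height(\T[f])\ge h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $1-s_\infty\ge p$, Lemma~\ref{lem:fluid} gives $\P_T(\cM_n)\to1$. Given extinction, the free tree is a Bienaym\'e tree with mean offspring $d$, so its expected size is $1/p$. Hence $\P(\cM_n,Z_T=0)\le2/(p^2n)=2p/\Lambda$. This proves (i).

For (ii), let $f^-=(f-2\eta)_+$ and $f^+=\min(1,f+\eta\ind{\lambda<4r\text{ or }t\le r^3})$. By Lemma~\ref{lem:fluid}, w.h.p.\ both $\T^n$ and $\T[f]$ lie between $\T[f^-]$ and $\T[f^+]$. Condition on $\T[f^+]$ with its birth and death times. This determines $\tau$, since $f^+=1$ on $[0,T]$, and the marks are then independent and uniform on $[0,f^+(t)]$. Let $t_*=\inf\{t:f^+(t)<r^{-10}\}$. If $\T[f^+]$ has an individual of generation $h$ born before $t_*$, choose the first one. It fails to belong to $\T[f^-]$ with probability at most $3h\eta r^{10}=o(1)$.

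It remains to show that w.h.p.\ no individual of generation $h$ in $\T[f^+]$ is born after $t_*$. If $t_*<\infty$ then $s_\infty<r^{-10}$, so we may assume that $\lambda\to\infty$ and $\chi=z$. By Lemma~\ref{lem:ode}(iii), the mean number of children that an individual has after $t_*$ is at most
\[
\zeta:=\int_{t_*-\tau}^\infty(s-s_\infty)+m+\eta r^3\le Cr^{-9},
\]
where we used $m\le(1+a_\infty)e^{-a_\infty}$. Next, $(e^zf^+-d)_+\le e(s(t-\tau)-s_\infty)+e\eta\ind{t\le r^3}$ for $t\ge\tau$, because $e(s_\infty+\eta)\le d$ when $\lambda<4r$, and $es_\infty\le d$ otherwise. Hence, given $\cF_T$, the sum of $e^{z|w|}$ over the individuals of $\T[f^+]$ alive at $t_*$ has mean
\[
W_T(z)e^{\psi(z)T}\exp\Big(\int_T^{t_*}(e^zf^+-d)\Big)\le CW_T(z)e^{\psi(z)\tau}.
\]
Such an individual has on average at most $\zeta^{k}\le e^z\zeta e^{-zk}$ descendants obtained through $k\ge1$ births after $t_*$. So the conditional mean number of individuals of generation $h$ born after $t_*$ is at most $C\zeta W_T(z)e^{\psi(z)\tau-zh}=O_\P(r^{-9}r^{3/2})$.
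\end{proof}

\subsection{Tails of the subtrees and martingales}

Consider the branching process with birth rate $s(t)$ and death rate $d$ at time $t\in\R$. Let $u(k,t)$ be the probability that, started from one individual alive at time $t$, its genealogical tree has height at least $k$. Thus $u(k,t)=1$ for $k\le0$.

Passing to a subsequence, we assume that $\xi\to\xi_*\in[-\infty,\infty]$. Let $\delta=\min(\theta,2)-z$. If $\lambda\to\lambda_c$, then $\sigma\sim\sqrt\kappa\,\delta$. For $\lambda<\lambda_c$ we have
\[
\frac{\psi(\theta)}\theta-e^\theta=\frac1\theta\int_\theta^zxe^x\dd x\asymp\lambda_c-\lambda,
\]
because the left-hand side tends to $1$ as $\lambda\to1$.

\begin{proposition}\label{prop:tail}
There is a continuous function $\Phi:(\lambda_c,\infty]\to(0,\infty)$, with $\delta^2\Phi(\lambda)\to c_0(\lambda_c)$ as $\lambda\downarrow\lambda_c$, such that the following assertions hold.
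\begin{enumerate}
\item Assume that $\xi_*=-\infty$ and $R\asymp r/p$. Let $v=\psi(\theta)/\theta$ and $\mu=v-e^\theta$. Then $u(k,-R)\le Cpe^{-\theta(k-vR)}$ for all $k\ge1/p$, and
\[
u(k,-R)=(1+o(1))\,c_0\,e^{-\theta(k-vR)}
\]
uniformly over $k\le r^2/p$ such that $k-vR\ge\mu r/(100p)$.
\item Assume that $\xi_*>-\infty$ and $R\sim r/p$. Let $v=e^z$ and $B=\log^2R$. Uniformly over $k$ such that $x=k-vR\in(-B,r^{1/3}]$,
\[
u(k,-R)=\Theta\,e^{-zx}\big((1+o(1))x+O(B)\big),\qquad
\Theta=\sqrt{\frac2\pi}\times\begin{cases}c_0M(\xi_*)(\kappa r)^{-1/2}&\text{if }\xi_*<\infty,\\ \Phi(\lambda)(\kappa r)^{-3/2}&\text{if }\xi_*=\infty.\end{cases}
\]
\end{enumerate}
\end{proposition}

We now introduce the martingales. For $0<a\le z$, let $v=\psi(a)/a$ and $\mu=v-e^a\ge0$. Let $a'\ge z$ be the other solution of $\psi(a')=va'$, with $a'=z$ if $a=z$. Write $x_w=x_w(t)=vt-|w|$, so that $W_t(a)=\sum_{\cA_t}e^{-ax_w}$ and $W_t(a')=\sum_{\cA_t}e^{-a'x_w}$. Define
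\[
g(x)=\frac{e^{-ax}-e^{-a'x}}{a'-a},\qquad D_t=\sum_{w\in\cA_t}g(x_w),\qquad W^\flat_t=\sum_{w\in\cA_t}e^{-ax_w}\ind{x_w\le\mu t/4}.
\]
If $a=z$ we set $g(x)=xe^{-zx}$, and $D$ is the derivative martingale.

\begin{proposition}\label{prop:mart}
The following assertions hold.
\begin{enumerate}
\item For fixed $(d,a)$, $D_t$ converges a.s.\ to a finite limit $D$, which is a.s.\ positive on survival.
\item Suppose that $(d,a)$ depends on $n$ and converges to $(d_*,a_*)$, with $d_*<1$ and $a_*>0$. Then $(\cE_T,D_T)$ converges in law under $\P_T$ to the pair $(\cE,D)$ with parameters $(d_*,a_*)$, conditioned on survival. Moreover $W_T(a')+W^\flat_T=O_\P(T^{-1/2})$.
\item If $\lambda\to1$ and $a=\theta$, then $pW_T(\theta)-\cE_T$ and $pW_T^\flat$ tend to $0$ in $\P_T$-probability.
\end{enumerate}
\end{proposition}

We can now define the limits in Theorem~\ref{thm:main}. Take $(\cE,D)$ with $a=\chi$, conditioned on survival, and let $\theta'$ be the value of $a'$ for $a=\theta$. With all parameters evaluated at $\lambda>1$, set
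\begin{equation}\label{eq:Y}
Y_\lambda=C_\lambda D\,\cE^{-\chi\kappa},\qquad
C_\lambda=\begin{cases}c_0(\theta'-\theta)/(2|\sigma|)&\text{if }\lambda<\lambda_c,\\ c_0\kappa^{-1/2}&\text{if }\lambda=\lambda_c,\\ \sigma^2\Phi(\lambda)\kappa^{-3/2}&\text{if }\lambda>\lambda_c.\end{cases}
\end{equation}
Set also $Y_1=2/(c_*(\lambda_c-1)\cE)$, with $\cE$ exponential of mean $1$. The function $\lambda\mapsto C_\lambda$ is continuous on $(1,\infty]$. At $\lambda_c$ this follows from $\sigma\sim\sqrt\kappa\,\delta$, from $\delta^2\Phi\to c_0$, and from $\theta'-\theta\sim2|\delta|$, which holds because the minimum of $\psi(a)/a$ is non-degenerate.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both distribution functions are monotone in $h$, and $0<Y_{\lambda_*}<\infty$. So it suffices to treat an arbitrary sequence of integers $h=h_n+O(1/\chi)$. By Lemma~\ref{lem:replace}, $\P(\cM_n)\sim p$, and we may replace $\T^n$ by $\T[f]$ and $\P(\,\cdot\mid\cM_n)$ by $\P_T$. Take $T=r/(4p)$ if $\xi_*=-\infty$, and $T=r^{1/4}/p$ otherwise. We restrict to the event $|\log\cE_T|\le\log r$ and put $R=\tau-T$. Since Proposition~\ref{prop:tail} holds along every deterministic sequence, it applies to this $\cF_T$-measurable $R$.

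By the maximal inequality for $W_t(1)$, the probability that an individual born before $T$ has generation at least $3T$ is at most $e^{-(3-e)T}=o(p)$. Outside this event, $h-|w|\ge1/p$ for all such individuals $w$, and
\[
\P\big(\Height(\T[f])<h\mid\cF_T\big)=\prod_{w\in\cA_T}\big(1-u(h-|w|,-R)\big).
\]
Let $\Sigma_n=\sum_{w\in\cA_T}u(h-|w|,-R)$. It is enough to prove that, under $\P_T$, the largest term of $\Sigma_n$ tends to $0$ and $e^{\chi(h-h_n)}\Sigma_n$ converges in law to $Y_{\lambda_*}$. We will use the identity $h-|w|-vR=x_w+(h-v\tau)$.

\emph{First case: $\xi_*=-\infty$.} Take $a=\theta$. Then $h-v\tau=O(p^{-1}\log r)$, and
\[
e^{-\theta(h-v\tau)}=e^{-\theta(h-h_n)}\omega_n^{-1}\cE_T^{-\theta\kappa},\qquad \omega_n\sim2|\sigma|\asymp\mu\gg r^{-1/2}.
\]
Apply the asymptotic formula of Proposition~\ref{prop:tail}(i) when $x_w>\mu T/4$, and its upper bound otherwise. We get
\[
e^{\theta(h-h_n)}\Sigma_n=c_0\,\omega_n^{-1}\cE_T^{-\theta\kappa}\big((1+o(1))W_T(\theta)+O(W_T^\flat)\big).
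\]
If $\lambda_*=1$, then $c_0\sim4p$, $\theta\kappa\to2$ and $\omega_n\to2c_*(\lambda_c-1)$. By Proposition~\ref{prop:mart}(iii), the limit is $Y_1$. If $\lambda_*>1$, Proposition~\ref{prop:mart}(ii) gives $W_T^\flat=o_\P(\omega_n)$ and
\[
W_T(\theta)=(\theta'-\theta)D_T+W_T(\theta')=(\theta'-\theta)D_T+o_\P(\omega_n).
\]
So the limit is $Y_{\lambda_*}$, by continuity of $C_\lambda$. In both situations the terms with $x_w\le\mu T/4$ sum to $o_\P(1)$, and each other term is at most $Ce^{-c\sqrt r}$.

\emph{Second case: $\xi_*>-\infty$.} Take $a=z$, so that $v=e^z$. If $\delta\ge0$, then $\kappa=v/p$. If $\delta<0$, then
\[
\theta(\kappa-v/p)\,r=(v/p)(e^\delta-1-\delta)\,r\longrightarrow\xi_*^2/2,
\]
and $\delta\log\omega_n\to0$. In both situations $h-v\tau=O(\log r)$ and
\[
e^{-z(h-v\tau)}=(1+o(1))\,e^{-\chi(h-h_n)}\,\omega_n^{-1}e^{-\min(\xi_*,0)^2/2}\,\cE_T^{-zv/p}.
\]
Since $W_T(z)=O_\P(r^{-1/8})$, w.h.p.\ all the $x_w$ lie in $(0,vT]$. Proposition~\ref{prop:tail}(ii) then yields
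\[
\Sigma_n=\Theta e^{-z(h-v\tau)}\big((1+o(1))D_T+O(BW_T(z))\big),
\]
and $BW_T(z)=o_\P(1)$. If $\xi_*$ is finite, then $\Theta\omega_n^{-1}e^{-\min(\xi_*,0)^2/2}\to C_{\lambda_c}$ by the definition of $\Omega$. If $\xi_*=\infty$, then $\omega_n\sim\sqrt{2/\pi}\,\sigma^{-2}r^{-3/2}$, so $\Theta/\omega_n\sim C_\lambda\to C_{\lambda_*}$. The convergence in law follows from Proposition~\ref{prop:mart}(ii). Finally, each term is $O_\P(1)(x_w+B)e^{-zx_w}$ with $e^{-zx_w}\le W_T(z)$, so the largest one tends to $0$.

The limit does not depend on the subsequence along which $\xi$ converges, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $\lambda\to1$, then $\omega_nY_1\to4/\cE$. So $\P(\theta(\Height(\T^n)-\kappa r)<x\mid\cM_n)$ tends to $\E\exp(-4e^{-x}/\cE)$. Assertion (i) follows because $-\log\cE$ is a Gumbel variable, $\theta\sim\varepsilon$, $\kappa\sim2/\varepsilon$ and $r=\log(\varepsilon^3n)+O(\varepsilon)$. If $\lambda_*>1$, then $r=\log n+O(1)$, and the asymptotics of $\Omega$ give $\log\omega_n=-\ell_n+O(1)$.
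\end{proof}

\section{Tails of the subtrees via Feynman--Kac formulas}\label{sec:tails}

This section proves Proposition~\ref{prop:tail}.

\subsection{The backward equation}

For $k\ge1$, conditioning on the lifetime $\mathsf e$ of the initial individual gives $1-u(k,t)=\E\exp(-\int_t^{t+\mathsf e}s\,u(k-1,\cdot))$. Hence
\begin{equation}\label{eq:kpp}
-\partial_tu(k,t)=s(t)\,u(k-1,t)\big(1-u(k,t)\big)-d\,u(k,t).
\end{equation}

\begin{lemma}\label{lem:linear}
For $t\le0$, $k\in\Z$ and $0<a\le\min(\theta,2)$, we have $u(k,t)\le Ce^{-ak-\psi(a)t}$.
\end{lemma}

\begin{proof}
Let $\varphi_a(t)=\exp\int_t^\infty(e^as-d)_+\ge1$. Then $-(e^{-dt}\varphi_a)'\ge e^{-dt}e^as\,\varphi_a$. A union bound over the children gives $u(k,t)\le\int_t^\infty e^{-d(t'-t)}s(t')u(k-1,t')\dd t'$. By induction, $u(k,t)\le e^{-ak}\varphi_a(t)$. Now $(e^as-d)_+$ is at most $\psi(a)$, and it is also at most $e^2(s-s_\infty)$ since $e^as_\infty\le d$. We conclude with Lemma~\ref{lem:ode}(iii).
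\end{proof}

We use two normalizations of $u$. For $\lambda<\infty$, let $V(k,t)=u(k,t)/(m^k\varphi(t))$. By \eqref{eq:kpp},
\[
-\partial_tV(k,t)=\frac sm\big(V(k-1,t)-V(k,t)\big)-s\,u(k-1,t)V(k,t).
\]
Let $K$ start from $k$ at time $t$ and jump by $-1$ at rate $s/m$. Since $V\le m^{-k}$ along its path, for every finite stopping time $\rho$ not exceeding the hitting time of $0$ we have
\begin{equation}\label{eq:FKV}
V(k,t)=\E\Big[\exp\Big(-\int_t^\rho s(t')u(K_{t'}-1,t')\dd t'\Big)V(K_\rho,\rho)\Big].
\end{equation}

For the second normalization, let $v=e^z=\psi(z)/z$, and set $U_t(y)=e^{zy}u(k,t)$ with $y=k+vt$. Viewed as a function of $(k,t)$, it satisfies
\begin{equation}\label{eq:U}
-\partial_tU(k,t)=v\big(s\,U(k-1,t)-U(k,t)\big)-s\,u(k-1,t)U(k,t)
\end{equation}
for $k\ge1$. Now let $K$ jump by $-1$ at rate $v$, at times $t_i$, and put $X_{t'}=K_{t'}+vt'$. This is a centred process. For bounded $\rho$ not exceeding the hitting time of $0$ by $K$,
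\begin{equation}\label{eq:FKU}
U_t(y)=\E\big[\Xi_\rho\,U_\rho(X_\rho)\big],\qquad \Xi_\rho=\prod_{t_i\le\rho}s(t_i)\cdot\exp\Big(-\int_t^\rho s(t')u(K_{t'}-1,t')\dd t'\Big)\le1 .
\end{equation}

\subsection{Below the window}

\begin{lemma}\label{lem:V}
Assume that $\lambda$ is bounded.
\begin{enumerate}
\item We have $V(k,t)\le Cp$ for all $k\ge1/p$ and $t\in\R$.
\item Let $\varrho\to\infty$ and $L=p^{-1}\log^3\varrho$. Then $V(k,-L)=(1+o(1))(1-m)$, uniformly in $\lambda$ and in $p^{-1}\log^4\varrho\le k\le\varrho^2/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k_0=\lceil1/p\rceil$. Comparing with the free process and using \eqref{eq:geo}, we get $u(k_0,t)\le p/(1-d^{k_0+1})\le2p$. Since $m^{-k_0}\le C$, (i) follows from \eqref{eq:FKV} stopped when $K$ hits $k_0$.

For (ii), Lemma~\ref{lem:ode}(iv) gives $\varphi(L)\to1$ and $s_\infty\le s\le s_\infty(1+p\varrho^{-10})$ on $[L,\infty)$. So $u(j,L)$ lies between the values of \eqref{eq:geo} for the means $m$ and $m(1+p\varrho^{-10})$. Hence $V(j,L)=(1+o(1))(1-m)$ uniformly for $k/2\le j\le k$.

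Apply \eqref{eq:FKV} from time $-L$, stopping at time $L$ or when $K$ hits $\lceil k/2\rceil$. The jump rate is bounded and $k/L\to\infty$, so the second alternative has probability $o(1)$. By (i), it contributes $o(p)$. Along the path, (i) also gives
\[
u(K-1,\cdot)\le Cp\,m^{k/2}\varphi(-L)\le Cp\exp(-c\log^4\varrho+C\log^3\varrho).
\]
So the integral in \eqref{eq:FKV} is $o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tail}(i)]
Here $v=\psi(\theta)/\theta$. By Lemmas~\ref{lem:V}(i) and~\ref{lem:ode}(iv), $u(k,t)\le Cpe^{-\theta(k+vt)}$ for $t\le0$ and $k\ge1/p$. This is the upper bound.

Let $y_0=\mu r/(100p)$. Since $\mu\sqrt r\to\infty$, we have $y_0\gg\sqrt r/p$ and $\mu y_0\to\infty$. Take $L$ as in Lemma~\ref{lem:V} with $\varrho=r$. Apply \eqref{eq:FKV} from time $-R$, stopping at time $-L$ or when $K_t+vt$ falls below $y_0/2$. The jump rate of $K$ is at most $e^\theta=v-\mu$, so $\exp(-c\mu(K_t+vt))$ is a supermartingale for $c$ small. The second alternative thus has probability at most $e^{-c\mu y_0/2}=o(1)$, and it contributes $o(p)$.

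Along the path $u(K-1,\cdot)\le Cpe^{-c\sqrt r}$, so the integral in \eqref{eq:FKV} is $o(1)$. In the first alternative $K_{-L}\ge y_0/2$, and Lemma~\ref{lem:V}(ii) applies. Hence $V(k,-R)\sim1-m$, and we conclude with $\varphi(-R)\sim\Gamma e^{\theta vR}$.
\end{proof}

\subsection{Comparison with an absorbed Poisson process}

For the rest of the section, $\lambda\ge3/2$ and $v=e^z$. Sums involving $U_t(y)$ run over $y=k+vt$ with $k\ge1$. For $t\le0$, the bound $u\le1$ and Lemma~\ref{lem:linear} with $a=z+\epsilon$ give
\begin{equation}\label{eq:apriori}
U_t(y)\le e^{zy},\qquad U_t(y)\le C\exp\big(-\epsilon y+C\epsilon^2|t|\big)\quad\text{for }\min(\delta,0)\le\epsilon\le\delta .
\end{equation}
Here we used $\psi(z+\epsilon)-\psi(z)-\epsilon v=v(e^\epsilon-1-\epsilon)$. The same identity with $\epsilon=\delta$, combined with Lemma~\ref{lem:V}(ii), shows that if $\varrho\to\infty$, $\delta=O(\varrho^{-1/2})$ and $L=p^{-1}\log^3\varrho$, then
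\begin{equation}\label{eq:terminal}
U_{-L}(y)=(1+o(1))\,c_0\,e^{-\delta y}\qquad\text{uniformly for }\log^5\varrho\le y\le\varrho^{3/2}.
\end{equation}

Let $q_t(x,y)$ be the probability that $X$, started from $x$, stays positive during a time $t$ and ends at $y$. It is zero if $x\le0$.

\begin{lemma}\label{lem:sandwich}
Let $R$ be large, $B=\log^2R$ and $B+2\le R'\le R/2$. Assume that $\min(\delta,0)=O(R^{-1/2})$. For $x>-B$,
\[
U_{-R}(x)\le\sum_{y>-B}q_{R-R'}(x+B,y+B)\,U_{-R'}(y)+e^{-zB}.
\]
Moreover, uniformly for $x\le R$ as $R\to\infty$,
\[
U_{-R}(x)\ge(1-o(1))\sum_{y>B}q_{R-R'}(x-B,y-B)\,U_{-R'}(y).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:FKU}, stopped at time $-R'$ or when $X\le-B$. Up to this time $K\ge1$, since $R'\ge B+2$. In the second alternative $U\le e^{-zB}$, and the upper bound follows.

For the lower bound, keep only the paths that stay above $B$. They have at most $4R$ jumps, and each factor $s(t_i)$ is at least $1-e^{-pR'}$. By \eqref{eq:apriori} with $\epsilon=\min(\delta,0)$, we have $u(K-1,\cdot)\le Ce^{-zB/2}$ along them. Hence $\Xi=1-o(1)$.
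\end{proof}

\subsection{The function $\Phi$}

For $\lambda>\lambda_c$ we have $0<\delta\le2$. Let $\Phi_R=\sum_yy\,U_{-R}(y)$.

\begin{lemma}\label{lem:Phi}
As $R\to\infty$, $\Phi_R$ converges to a limit $\Phi(\lambda)$. For $R$ larger than an absolute constant and all $\lambda\in(\lambda_c,\infty]$,
\begin{equation}\label{eq:Phi}
|\Phi_R-\Phi(\lambda)|+\sum_y\big(1+\max(-y,0)\big)U_{-R}(y)\le C\delta^{-2}R^{-1/3}.
\end{equation}
The function $\Phi$ is continuous and positive on $(\lambda_c,\infty]$, and $\delta^2\Phi(\lambda)\to c_0(\lambda_c)$ as $\lambda\downarrow\lambda_c$.
\end{lemma}

\begin{proof}
\emph{Step 1: upper bounds.} Take $R'=B+2$ in Lemma~\ref{lem:sandwich}. By \eqref{eq:apriori} with $\epsilon=\min(\delta,R'^{-1/2})$, we have $\sum_{y>-B}(y+2B)U_{-R'}(y)\le C\delta^{-2}B^2$. So Lemma~\ref{lem:ballot}(ii) gives
\begin{equation}\label{eq:Uup}
U_{-R}(x)\le C\delta^{-2}B^3(1+x_+)R^{-3/2}\qquad\text{for }x>-B .
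\end{equation}
For $x\le-B$ we use $U_{-R}(x)\le e^{zx}$. It follows that the terms $y\le B\sqrt R$ of the sum in \eqref{eq:Phi} contribute at most $C\delta^{-2}B^5R^{-1/2}$. By \eqref{eq:apriori}, the other terms contribute at most $C\sqrt Re^{-B}$ if $\delta\ge R^{-1/2}$, and at most $C/\delta\le C\delta^{-2}R^{-1/2}$ otherwise.

\emph{Step 2: convergence.} By \eqref{eq:apriori} we may differentiate $\Phi_R$ term by term. With $s=s(-R)$ and $y=k-vR$, \eqref{eq:U} gives
\[
\frac{\mathrm d\Phi_R}{\mathrm dR}=-v(1-s)\sum_y(y+1)U_{-R}(y)+vs(1-vR)e^{-zvR}-s\sum_yy\,u(k-1,-R)\,U_{-R}(y).
\]
The first two terms are $O(\delta^{-2}e^{-cR})$, since $1-s\le e^{-pR}$. In the last one, $u(k-1,-R)\le\min(1,Ce^{-zy})$ by \eqref{eq:apriori} with $\epsilon=0$. By \eqref{eq:Uup} this term is $O(\delta^{-2}B^5R^{-3/2})$. Integrating proves the convergence and \eqref{eq:Phi}.

\emph{Step 3: continuity.} The descendants of an individual alive at time $t$, observed up to a finite time $t_1$, have a law that is continuous in $d\in[0,1)$. Since $(\log F(\alpha))'=s-d$ and $s'=-sF(\alpha)$, their expected number of births after $t_1$ is $(s(t_1)-s_\infty)/F(\alpha(t))$. This is continuous in $d$ and tends to $0$ as $t_1\to\infty$. So $u(k,t)$ is continuous in $d$. By dominated convergence $\Phi_R$ is continuous, and by \eqref{eq:Phi} so is $\Phi$.

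As $\lambda\downarrow\lambda_c$, take $\varrho=1/\delta$ and $L=p^{-1}\log^3\varrho$. By \eqref{eq:terminal}, and by \eqref{eq:apriori} with $\epsilon=\delta$, we have $\delta^2\Phi_L\to c_0(\lambda_c)$. Since $L\to\infty$, \eqref{eq:Phi} gives the same limit for $\delta^2\Phi(\lambda)$.

\emph{Step 4: positivity.} Fix $\lambda>\lambda_c$ and let $y_0=4-v>0$, so that $U_{-1}(y_0)>0$. In \eqref{eq:FKU} between the times $-R$ and $-1$, keep only the positive paths that end at $y_0$. Multiply by the starting point, sum over it, and reverse time. This gives
\[
\sum_{x>0}x\,U_{-R}(x)\ge U_{-1}(y_0)\,\E\big[\widehat X_{R-1}\ind{\widehat X>0\text{ on }[0,R-1]}\,\Xi\big],
\]
where $\widehat X_t=y_0+\widehat N_t-vt$ and $\widehat N$ is a Poisson process of rate $v$. The process $\widehat X$ has no negative jumps, so $\widehat X_t\ind{\widehat X>0\text{ on }[0,t]}/y_0$ is a martingale with mean $1$. Let $\mathbb Q$ be the probability measure it defines. By Jensen's inequality, the right-hand side is at least $y_0U_{-1}(y_0)\exp(-\E_{\mathbb Q}[-\log\Xi])$. Moreover,
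\[
-\log\Xi\le\int_0^{R-1}e^{-pt}\dd\widehat N_t+C\int_0^{R-1}e^{-z\widehat X_t}\dd t .
\]
We have $\E_{\mathbb Q}\widehat X_t\le y_0+vt/y_0$, so $\E_{\mathbb Q}\widehat N_t\le Ct$. By Lemma~\ref{lem:ballot}(ii), for $t\ge3$,
\[
\E_{\mathbb Q}e^{-z\widehat X_t}=y_0^{-1}\sum_xxe^{-zx}q_t(x,y_0)\le Ct^{-3/2}\log^4t .
\]
Thus $\E_{\mathbb Q}[-\log\Xi]$ is bounded in $R$. Together with \eqref{eq:Phi}, this shows that $\Phi(\lambda)>0$.
\end{proof}

\subsection{Inside and above the window}

\begin{proof}[Proof of Proposition~\ref{prop:tail}(ii)]
Take $R'=p^{-1}\log^3r$ if $\xi_*<\infty$, and $R'=r^{1/4}$ if $\xi_*=\infty$. Let $N=v(R-R')\sim\kappa r$, and set
\[
\Sigma^0=\sum_ye^{-y^2/2N}U_{-R'}(y),\qquad \Sigma^1=\sum_{y>0}ye^{-y^2/2N}U_{-R'}(y).
\]
We insert Lemma~\ref{lem:ballot}(ii) into both bounds of Lemma~\ref{lem:sandwich}. The terms with $y>\sqrt R\log R$ contribute $O(e^{-cB})$, both to those bounds and to $\Sigma^0,\Sigma^1$. Indeed, for such $y$ the kernel is at most $e^{-y^2/8N}$ by the Poisson lower tail bound, while $U_{-R'}(y)\le Ce^{Cy/\sqrt R}$ by \eqref{eq:apriori}. Hence
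\begin{equation}\label{eq:last}
U_{-R}(x)=\sqrt{2/\pi}\,N^{-3/2}\big((1+o(1))x+O(B)\big)\big(\Sigma^1+O(B\Sigma^0)\big)+O(e^{-cB}).
\end{equation}

If $\xi_*$ is finite, then $\delta\sqrt N\to\xi_*$. By \eqref{eq:terminal} with $\varrho=r$ and by \eqref{eq:apriori}, we have $\Sigma^0=O(\sqrt r)$ and
\[
\Sigma^1\sim c_0\int_0^\infty ye^{-\delta y-y^2/2N}\dd y\sim c_0NM(\xi_*).
\]

If $\xi_*=\infty$, then $\delta^2r\to\infty$, and $\Phi(\lambda)\asymp\delta^{-2}$ by Lemma~\ref{lem:Phi}. By \eqref{eq:Phi}, $B\Sigma^0=o(\delta^{-2})$. Removing the Gaussian factor from $\Sigma^1$ costs at most
\[
N^{-1}\sum_{y>0}y^3U_{-R'}(y)\le C(\delta^{-4}+R'^2)/r=o(\delta^{-2}),
\]
by \eqref{eq:apriori} with $\epsilon=\min(\delta,R'^{-1/2})$. So \eqref{eq:Phi} gives $\Sigma^1\sim\Phi(\lambda)$.

In both cases $B\Sigma^0=o(\Sigma^1)$ and $\Theta\ge cr^{-3/2}$, and the result follows from \eqref{eq:last}.
\end{proof}

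\section{Uniform convergence of the martingales}\label{sec:mart}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
For (i) and (ii), the pair $(d,a)$ stays in a compact set on which $d<1$ and $a>0$, and all bounds are uniform on that set. We take $t\ge1$.

\emph{Step 1: truncation.} For $\beta>0$, let $A_\beta$ be the event that $x_w(t')>-\beta$ for all $t'$ and all $w\in\cA_{t'}$. The maximal inequality for $W(a)$ gives $\P(A_\beta^c)\le e^{-a\beta}$. Under \eqref{eq:m21}, the path of $x_w$ becomes $X_{t'}=vt'-N_{t'}$. Its drift is $\mu$ for the parameter $a$, and $v-e^{a'}\le0$ for the parameter $a'$. Let $\bar t=t+\beta/v$. Lemma~\ref{lem:ballot}(i), with these two respective drifts, gives
\begin{gather*}
\E[W^\flat_t;A_\beta]\le C_\beta t^{-1}\,\E\big[(X_{\bar t})_+;X_{\bar t}\le\mu t/4+\beta\big]\le C_\beta t^{-1}\big(\E|X_{\bar t}-\mu\bar t\,|+\beta\big)\le C_\beta t^{-1/2},\\
\E[W_t(a');A_\beta]\le C_\beta t^{-1}\,\E(X_{\bar t})_+\le C_\beta t^{-1/2}.
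\end{gather*}
This proves the last claim of (ii). It also shows that, for fixed parameters, the nonnegative martingale $W_t(a')$ tends to $0$ a.s.

\emph{Step 2: convergence.} Modify the process by freezing every individual born with $x_w\le-\beta$: it keeps that value of $x_w$ forever and has no children. Let $D^\beta_t$ be the sum of $g(x_w+\beta)$ over the living and the frozen individuals. Since $vg'(x)+g(x-1)-dg(x)=0$, this is a martingale with mean $g(\beta)>0$. We have $|g(x)|\le C|x|e^{-ax}$ for $x\ge-1$. Computing the bracket with \eqref{eq:m21} and Lemma~\ref{lem:ballot}(i), we find for $t_1\ge t$
\[
\E(D^\beta_{t_1}-D^\beta_t)^2\le C_\beta\int_t^\infty\sum_{y>0}(1+y)^2e^{-ay}q_{t'}(\beta,y)\dd t'\le C_\beta t^{-1/2}.
\]
For all real $x$ and $\beta$,
\begin{equation}\label{eq:g}
g(x+\beta)=e^{-a\beta}g(x)+g(\beta)e^{-a'x}.
\end{equation}
So $D^\beta_t=e^{-a\beta}D_t+g(\beta)W_t(a')$ on $A_\beta$. Letting $\beta\to\infty$, we see that $D_t$ converges a.s.\ to a limit $D\ge0$, and that the convergence in probability is uniform in $(d,a)$. The convergence of $\cE_t$ is uniform in $L^2$, and for fixed $t$ the law of $(\cE_t,D_t)$ is continuous in $(d,a)$. Hence $(\cE_T,D_T)$ converges in law to $(\cE,D)$ under $\P$. The pair vanishes on $\{Z_T=0\}$, whose probability tends to the extinction probability $d_*$. This gives (ii).

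\emph{Step 3: positivity.} Frozen individuals contribute nonpositive terms, so $D_t^\beta\le\sum_{\cA_t}g(x_w+\beta)_+$. Since $W_t(a')\to0$, all the $x_w$ are eventually positive, and by \eqref{eq:g} this sum tends to $e^{-a\beta}D$. The limit of $D^\beta$ has positive mean, so $\P(D=0)<1$. By \eqref{eq:g} again, $D=\sum_{w\in\cA_1}e^{-ax_w(1)}D^{(w)}$ with independent copies $D^{(w)}$ of $D$. So $\P(D=0)$ is a fixed point of the generating function of $Z_1$, and therefore equals the extinction probability. This proves (i).

\emph{Step 4: the case $\lambda\to1$.} Here $\mu\to1$ and $T\to\infty$. By \eqref{eq:m21} and Chebyshev's inequality, $\E W_T^\flat\to0$. Since $\P(Z_T>0)\ge p$, the mean of $pW_T^\flat$ under $\P_T$ tends to $0$.

Let $N$ be a unit Poisson process and $J_t=\exp(\theta N_t-(e^\theta-1)t)$. Then $\E J_t=1$ and $\E J_t^2=\exp((e^\theta-1)^2t)$. Computing the bracket of $W(\theta)-W(0)$ by \eqref{eq:m21} with $a=0$, we obtain
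\[
\E\big(W_T(\theta)-W_T(0)\big)^2=\int_0^Te^{-pt}\,\E\big[(e^\theta J_t-1)^2+d(J_t-1)^2\big]\dd t\le C\int_0^\infty e^{-pt}\big(e^{Cp^2t}-1+p^2\big)\dd t\le C .
\]
As $\cE_T=pW_T(0)$, the second moment of $pW_T(\theta)-\cE_T$ under $\P_T$ is $O(p)$.
\end{proof}

\section{Appendix: ballot estimates}\label{sec:ballot}

Let $X_t=x+vt-N_t$ under $\P_x$, where $N$ is a Poisson process of rate $\nu$, and $v,\nu$ lie in a fixed compact subset of $(0,\infty)$. For $x,y>0$, set $q_t(x,y)=\P_x(X_t=y,\ X>0\text{ on }[0,t])$.

\begin{lemma}\label{lem:ballot}
The following assertions hold.
\begin{enumerate}
\item For $\beta>0$ and $t\ge1$, we have $q_t(\beta,y)\le C_\beta\,yt^{-1}\,\P_0(X_{t+\beta/v}=y)\le C_\beta\,yt^{-3/2}$.
\item Assume that $\nu=v$, and let $B=\log^2t$. For $t\ge3$, we have $q_t(x,y)\le C(x+B)(y+B)t^{-3/2}$. As $t\to\infty$, uniformly for $x\le t^{2/5}$ and $y\le2\sqrt t\log t$ with $y\in x+vt+\Z$, the ratio
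\[
q_t(x,y)\Big/\Big(\sqrt{2/\pi}\,(vt)^{-3/2}e^{-y^2/2vt}\Big)
\]
lies between $(1-o(1))(x-2B)_+(y-2B)_+$ and $(1+o(1))(x+2B)(y+2B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ballot theorem \cite{Tak} states that $\P_0(X>0\text{ on }(0,t]\mid X_t)=(X_t)_+/(vt)$. Started from $0$, the process reaches $\beta$ at time $\beta/v$ without jumping with probability $e^{-\nu\beta/v}$. Together with $\max_j\P(N_t=j)\le Ct^{-1/2}$, this gives (i).

For (ii), let $j=x+vt-y$. If $j\notin[vt/2,2vt]$, then $\P(N_t=j)\le e^{-ct}$, which suffices. Otherwise, given $N_t=j$,
\[
X_{ot}=(1-o)x+oy-j\big(F_j(o)-o\big),\qquad o\in[0,1],
\]
where $F_j$ is the empirical distribution function of $j$ uniform variables. By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, $F_j$ can be coupled with a Brownian bridge $\mathsf b$ so that, for all $\ell>0$,
\[
\P\Big(\sup_{o\in[0,1]}\big|j(F_j(o)-o)-\sqrt j\,\mathsf b(o)\big|>C\log j+\ell\Big)\le Ce^{-c\ell}.
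\]
A Brownian bridge of duration $j$ from $x>0$ to $y>0$ stays positive with probability $1-e^{-2xy/j}$. So, up to an additive error $O(e^{-cB})$, the conditional probability that $X$ stays positive lies between
\[
1-e^{-2(x-B)_+(y-B)_+/j}\qquad\text{and}\qquad1-e^{-2(x+B)(y+B)/j}.
\]
The general upper bound follows. In the stated range, $(x+B)(y+B)/t\to0$ and $j\sim vt$, and Stirling's formula gives $\P(N_t=j)\sim(2\pi vt)^{-1/2}e^{-y^2/2vt}$. The error $O(e^{-cB})$ is absorbed by replacing $B$ with $2B$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} L.~Addario-Berry and K.~Ford. Poisson--Dirichlet branching random walks. \emph{Ann. Appl. Probab.}, 23:283--307, 2013.
\bibitem{Aid} E.~A\"id\'ekon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.}, 41:1362--1426, 2013.
\bibitem{AS} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.}, 42:959--993, 2014.
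\bibitem{Bar} A.~D. Barbour. The duration of the closed stochastic epidemic. \emph{Biometrika}, 62:477--482, 1975.
\bibitem{BBKK} \'E.~Bellin, A.~Blanc-Renaudie, E.~Kammerer and I.~Kortchemski. Uniform attachment with freezing. arXiv:2308.00493.
\bibitem{BFRZ} C.~Besse, G.~Faye, J.-M. Roquejoffre and M.~Zhang. The logarithmic Bramson correction for Fisher-KPP equations on the lattice $\Z$. arXiv:2206.04358.
\bibitem{BK} J.~D. Biggins and A.~E. Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.}, 36:544--581, 2004.
\bibitem{BH} A.~Bovier and L.~Hartung. From 1 to 6: a finer analysis of perturbed branching Brownian motion. arXiv:1808.05445.
\bibitem{Bra} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.}, 44(285), 1983.
\bibitem{BBCKK} A.~Brandenberger, S.~Briend, H.~Cairns, R.~Khanfir and I.~Kortchemski. Does freezing impede the growth of random recursive trees? arXiv:2505.16571.
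\bibitem{Cor} P.-A. Corre. Oscillations in the height of the Yule tree and application to the binary search tree. arXiv:1411.4270.
\bibitem{HNRR} F.~Hamel, J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik. A short proof of the logarithmic Bramson correction in Fisher-KPP equations. \emph{Netw. Heterog. Media}, 8:275--289, 2013.
\bibitem{JLWH} S.~Janson, M.~Luczak, P.~Windridge and T.~House. Near-critical SIR epidemic on a random graph with given degrees. arXiv:1501.05798.
\bibitem{KKS} E.~Kammerer, I.~Kortchemski and D.~S\'enizergues. The height of the infection tree. arXiv:2504.03526.
\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF.~I. \emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975.
\bibitem{LS} S.~P. Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.}, 15:1052--1061, 1987.
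\bibitem{Mad} T.~Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.}, 126:470--502, 2016.
\bibitem{ML} A.~Martin-L\"of. The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier. \emph{J. Appl. Probab.}, 35:671--682, 1998.
\bibitem{NRR} J.~Nolen, J.-M. Roquejoffre and L.~Ryzhik. Convergence to a single wave in the Fisher-KPP equation. \emph{Chin. Ann. Math. Ser. B}, 38:629--646, 2017.
\bibitem{Pai} M.~Pain. The near-critical Gibbs measure of the branching random walk. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:1622--1666, 2018.
\bibitem{PS} M.~Pain and D.~S\'enizergues. Correction terms for the height of weighted recursive trees. arXiv:2101.01156.
\bibitem{RW} O.~Riordan and N.~Wormald. The diameter of sparse random graphs. \emph{Combin. Probab. Comput.}, 19:835--926, 2010.
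\bibitem{Sel} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.
\bibitem{Tak} L.~Tak\'acs. \emph{Combinatorial Methods in the Theory of Stochastic Processes}. Wiley, 1967.
\end{thebibliography}

\end{document}
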